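# Lean tree-cut decompositions: infinite graphs, and the √2 price of full leanness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Kwon, Raymond and Thilikos proved that every finite graph has a tree-cut decomposition of minimum width whose adhesion sets satisfy a Menger-like condition called leanness. We strengthen this theorem in two ways. First, still at minimum width, we extend the condition to the bags and prove it for graphs of any cardinality. This also gives a compactness theorem for tree-cut width. Second, we consider the full analogue of Thomas' condition, which covers all edges of all torsos. Every graph of tree-cut width $w$ has a fully lean decomposition of width at most $\sqrt2\,w$, and the constant $\sqrt2$ is best possible.

## 1. Introduction

### Definitions

Graphs are loopless, may have parallel edges, and may be infinite. A *tree-cut decomposition* of $G$ is a tree $T$ with pairwise disjoint, possibly empty *bags* $X_t$, $t\in V(T)$, whose union is $V(G)$. If $G$ is finite, we take $T$ finite. The vertices and edges of $T$ are called *nodes* and *links*.

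The *trace* of an edge of $G$ is the path of $T$ between the nodes whose bags contain its ends. The *adhesion set* $\operatorname{adh}(a)$ of a link $a$ consists of the edges whose trace contains $a$. Its size is the *order* $|a|$ of $a$, and $a$ is *bold* if $|a|\ge3$. The *load* of a node $t$ is $|X_t|$ plus the number of bold links at $t$.

The *width* is the supremum of all orders and loads, and $\operatorname{tcw}(G)$ is the minimum width of a decomposition. This is the definition used in [6]. For finite graphs it gives the same parameter as Wollan's [13], by [7].

A path *links* two edge sets $A,B$ if its first edge is in $A$, its last edge is in $B$, and it has no other edge in $A\cup B$. A single edge of $A\cap B$ qualifies. We allow two parallel edges to form a path of length two, since otherwise they could never be linked.

For a node $t$, let $I_t$ be the set of edges with an end in $X_t$. Let $E_t$ be the set of edges whose trace contains $t$; these are the edges of the torso at $t$. We consider three kinds of *sites*:

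- *link sites* $(a,\operatorname{adh}(a))$;
- *bag sites* $(t,I_t)$;
- *torso sites* $(t,E_t)$.

For nodes or links $x,y$, let $xTy$ be the smallest subpath of $T$ containing both.

**Definition.** A family of sites is *$K$-lean* if the following holds for any two members $(x,F)$ and $(y,F')$, possibly equal. Whenever $A\subseteq F$, $B\subseteq F'$ and $|A|=|B|=k\le K$, either $k$ edge-disjoint paths link $A$ and $B$, or $xTy$ has a link of order less than $k$.

A decomposition is *fully $K$-lean* if the family of all its sites is $K$-lean. A decomposition of width $W$ is *fully lean* if it is fully $(W+1)$-lean.

Since $E_t$ contains $I_t$ and the adhesion sets of all links at $t$, full leanness need only be checked for torso sites. The sets $E_t$ form a tree-decomposition of the line graph of $G$, and full $K$-leanness is exactly Thomas' condition for it, for $k\le K$.

A bound on $k$ is unavoidable. A four-vertex path with edge multiplicities $p+2,p+1,p+2$ has tree-cut width at most $4$. If all links have order at most $p$, its four vertices share a bag, and that bag site is not $(p+2)$-lean.

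### Previous results

Thomas [12] proved that every finite graph has a lean tree-decomposition of minimum width. Kříž and Thomas [9] extended this to infinite graphs. For tree-cut width, the best previous result I know is the following.

**Theorem (Giannopoulou, Kwon, Raymond and Thilikos [6]).** *Every finite graph $G$ has a tree-cut decomposition of width $\operatorname{tcw}(G)$ whose link sites form a $K$-lean family for every $K$.*

For infinite graphs, Pitz and Real [10] recently constructed linked rooted tree-cut decompositions with finite adhesion sets that display the undominated edge-ends. Their linkedness concerns whole adhesion sets of comparable links, and their theorem does not bound the width.

Existing results can also be applied to the line graph. The $k$-lean tree-decompositions of [2, 8] come with no bound on loads. Thomas' theorem controls $\max_t|E_t|$, which is unbounded even for stars.

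### New results

In Theorems 1 and 2, $w\ge1$ is an integer and $G$ is a graph of any cardinality whose finite subgraphs all have tree-cut width at most $w$.

**Theorem 1.** *$G$ has a tree-cut decomposition of width at most $w$ with the following properties.*

*(a) The link sites and bag sites together form a $(w+1)$-lean family.*

*(b) Two vertices in the same bag are joined by $w+1$ edge-disjoint paths. If $u\in X_s$, $v\in X_t$ and $s\neq t$, the maximum number of edge-disjoint $u$–$v$ paths is the minimum order of a link of $sTt$.*

*(c) If $G$ is finite, (a) remains true after adding the torso sites of all nodes of load less than $w$.*

The theorem of [6] is part (a) restricted to finite graphs and link sites. Part (b) says that the decomposition is also a partial Gomory–Hu tree. Theorem 1 implies that the tree-cut width of a graph is at most $w$ if and only if this holds for all its finite subgraphs. The corresponding statement for path-width is false (see [3]).

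**Theorem 2.** *(a) $G$ has a fully lean tree-cut decomposition of width at most $\lfloor\sqrt2\,w\rfloor$.*

*(b) For integers $p\ge w\ge4$, $G$ has a fully $(p+1)$-lean tree-cut decomposition with links of order at most $p$, bags of size at most $w$, and loads at most $\max\{w,\,2w^2/(p+1)\}$.*

The constant in (a) and the trade-off in (b) are asymptotically tight.

**Theorem 3.** *Fix $1<\rho<2$. There are finite graphs of arbitrarily large tree-cut width $w$ in which every fully $w$-lean tree-cut decomposition has a link of order at least $\rho w-O(\sqrt w)$ or a node of load at least $2w/\rho-O(\sqrt w)$. For $\rho=\sqrt2$, every such decomposition has width at least $\sqrt2\,w-O(\sqrt w)$.*

In particular, the restriction on loads in Theorem 1(c) cannot be dropped.

**Sources of the method.** Cutting a decomposition into two copies, as in Lemma 5, goes back to [12, 1, 5] and is the "segregation" of [6]. Our free points resemble Erde's addable separations [4]. Section 4 orients small cuts as in the theory of tangles [11]. The only graph-theoretic result we use without proof is Menger's theorem.

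## 2. Layouts

In Sections 2–4, $G=(V,E)$ is finite and connected, $|V|\ge3$, and $\operatorname{tcw}(G)\le w\le p$. We also fix $q\in\{p,\infty\}$.

For $Z\subseteq V$, put $\bar Z=V\setminus Z$. Let $\delta(Z)$ be the set of edges between $Z$ and $\bar Z$, and let $d(Z)=|\delta(Z)|$. An edge *touches* $Z$ if it has an end in $Z$.

**Lemma 4.** *Let $A,B\subseteq E$ have size $k$, and suppose no $k$ edge-disjoint paths link them. Then there is a set $Z$ with $d(Z)<k$ such that more than $d(Z)$ edges of $A$ touch $Z$, and more than $d(Z)$ edges of $B$ touch $\bar Z$.*

*Proof.* An induced $A$–$B$ path in the line graph gives a path linking $A$ and $B$. By Menger's theorem, some set $S$ of fewer than $k$ edges meets every $A$–$B$ path of the line graph.

Let $Z$ be the union of the components of $G-S$ that contain an edge of $A\setminus S$. Then $\delta(Z)\subseteq S$. The edges of $A$ not touching $Z$ and the edges of $B$ not touching $\bar Z$ all lie in $S\setminus\delta(Z)$. This set has fewer than $k-d(Z)$ elements. ∎

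To break ties, enumerate the edges and give the $i$-th edge weight $1+2^{-i}$. Write $\omega(F)$ for the weight of $F\subseteq E$. Distinct edge sets have distinct weights, and $|F|\le\omega(F)<|F|+1$.

Put $f(Z)=\omega(\delta(Z))$. Then $f(X)\le f(Y)$ implies $d(X)\le d(Y)$. Like every cut function, $f$ satisfies
$$f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y),\qquad f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).\tag{1}$$
Since $G$ is connected,
$$f(X)=f(Y)\ \text{ implies }\ Y\in\{X,\bar X\}.\tag{2}$$

A *layout* is a finite tree $T$ in which the elements of $V$ are distinct leaves. There may be further, unlabelled leaves. Each link $a$ splits $V$ into two *sides* $C,\bar C$. We put $\operatorname{adh}(a)=\delta(C)$ and $|a|=d(C)$. For $D\subseteq V$, let $T[D]$ be a copy of $T$ in which only the leaves in $D$ keep their labels.

The *parts* of a node $t\notin V$ are the nonempty sets of labels of the components of $T-t$. The node is *essential* if it has at least three parts. Let $E_t$ be the set of edges joining different parts, and let $e_t(Z)$ be the number of these that touch $Z$. The *weight* of $t$ is
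$$\omega(E_t)=\tfrac12\sum_{a\text{ at }t}\omega(\operatorname{adh}(a)).\tag{3}$$

A link is *counted* if its order exceeds $\min\{2,p\}$. A layout is *admissible* if:

- **(L1)** every link has order at most $p$ or has a side consisting of one vertex;
- **(L2)** every essential node is incident with at most $q$ counted links.

A node with just three links, all of order at most $p$, satisfies (L2). Indeed, either $p\le2$ and none of them is counted, or $q\ge3$.

Admissible layouts exist: take a tree-cut decomposition of width at most $w$ and attach each vertex as a leaf to the node whose bag contains it.

The *potential* of a layout is the non-increasing list of the weights of its essential nodes, padded with zeros. We compare potentials lexicographically. Replacing one or more entries, each by finitely many strictly smaller entries, decreases the potential.

Repeatedly deleting unlabelled leaves and suppressing nodes of degree two preserves admissibility and potential. It produces a *reduced* layout, in which every node outside $V$ is essential. There are only finitely many reduced layouts up to isomorphism.

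**Fix a reduced admissible layout $T$ of minimum potential.** No admissible layout, reduced or not, has smaller potential.

## 3. Two exchange lemmas

A *point* of $T$ is an essential node or the midpoint of a link. When we use a midpoint $s$ of a link $a$, we subdivide $a$ and regard $s$ as a node, so that $E_s=\operatorname{adh}(a)$.

A point is *free* if it is a midpoint, or is incident with fewer than $q$ counted links, or if $p\le 2$.

A *violation* is a triple $(s,t,Z)$, where $s,t$ are points, possibly equal, and $Z\subseteq V$, such that
$$d(Z)\le p,\qquad e_s(Z)>d(Z),\qquad e_t(\bar Z)>d(Z),$$
and every link of $sTt$ has order greater than $d(Z)$.

**Lemma 5.** *There is no violation in which both points are free.*

*Proof.* Suppose there is one. Fix $s,t$, subdivide where necessary, and choose a violation $(s,t,Z)$ with $f(Z)$ minimum. The situation is symmetric under exchanging $(s,Z)$ with $(t,\bar Z)$.

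If $Z$ lay in a part of $s$, every edge of $E_s$ touching $Z$ would belong to $\delta(Z)$. Hence
$$Z\text{ lies in no part of }s,\quad\text{and}\quad\bar Z\text{ lies in no part of }t.\tag{4}$$
In particular, $Z$ and $\bar Z$ are nonempty.

*Step 1: if $C$ is the side of a link away from $t$, then $C\subseteq Z$ or $f(C\cap Z)<f(C)$.*

Suppose $f(C\cap Z)\ge f(C)$, and put $Z'=C\cup Z$. By (1), $f(Z')\le f(Z)$. Let $j$ be the number of edges between $C\setminus Z$ and $Z\setminus C$. The identity
$$d(C\cap Z)+d(Z')=d(C)+d(Z)-2j$$
gives $d(Z')\le d(Z)-2j$.

The set $C$ lies in a part of $t$, so no edge of $E_t$ has both ends in $C$. An edge of $E_t$ touching $\bar Z$ but not $\overline{Z'}$ is therefore one of these $j$ edges. Thus
$$e_t(\overline{Z'})\ge e_t(\bar Z)-j>d(Z').$$
Also $e_s(Z')\ge e_s(Z)>d(Z')$, so $(s,t,Z')$ is a violation. Minimality and (2) give $Z'=Z$, as required.

*Step 2: a new admissible layout.*

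Take disjoint copies $T_1=T[Z]$ and $T_2=T[\bar Z]$, and write $u_i$ for the copy of $u$ in $T_i$. Form $T'$ by adding the link $t_1s_2$, which has order $d(Z)\le p$.

If a link has side $C$ away from $t$, its copy in $T_1$ has side $C\cap Z$. By Step 1 and symmetry, neither copy of a link has an adhesion set of larger weight, or larger size, than the original.

For (L1), consider a link of order greater than $p$, with a side $\{v\}$. If this is its side away from $t$, its copy in $T_1$ has a side that is a singleton or empty. Otherwise $t$ is the midpoint of the link at $v$. Then $v\in\bar Z$ by (4), so the copy has side $Z$ and order at most $p$. The argument for $T_2$ is symmetric.

For (L2), only $t_1$ and $s_2$ gain a link, and by symmetry we consider $t_1$. If $t$ is essential, (L2) holds because $t$ is free. If $t$ is the midpoint of a link at a leaf, then $t_1$ has only the parts $Z,\bar Z$, by (4). If $t$ is any other midpoint, then $t_1$ has three links, all of order at most $p$. So $T'$ is admissible.

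*Step 3: the potential decreases.*

Let $u\notin V$ be a node. Call $u$ *left* if $u\ne t$ and the $u$-side of the first link of $uTt$ is contained in $Z$. Call $u$ *right* if $u\ne s$ and the $u$-side of the first link of $uTs$ is contained in $\bar Z$. Call $u$ *split* if it is neither.

If $u$ is left, then $u_1$ has the same parts as $u$. Also $u_2$ is inessential, since each of $Z,\bar Z$ lies in a single component of $T'-u_2$. The same holds symmetrically for right nodes. So nodes that are not split cause no change in the potential.

If $u$ is split, both its copies have strictly smaller weight than $u$. For $u_1$ with $u\ne t$, this follows from Step 1 and (3). For $t_1$, it follows from
$$|E_{t_1}|=|E_t|-e_t(\bar Z)+d(Z)<|E_t|.$$
The argument for $u_2$ is symmetric.

Some node of $sTt$ is split. Otherwise $s$ is left, so $s\ne t$, and $t$ is right. Then a left node is followed on this path by a right node. The link between them has sides $Z,\bar Z$, although its order exceeds $d(Z)$.

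Finally, every split midpoint has a split essential neighbour. By symmetry, let the midpoint be $s$. If $s\neq t$, let $u$ be its neighbour towards $t$, which is essential. If $s=t$, let $u$ be any essential neighbour; one exists since $|V|\ge3$. By (4), $u$ is not right. If $s=t$, then (4) also shows that $u$ is not left. If $s\ne t$ and $u$ were left, then $s$ would be left. So $u$ is split. As $E_s\subseteq E_u$, both copies of $s$ have smaller weight than $u$.

Thus there is a split essential node, and every copy of a split node has smaller weight than some split essential node. The potential decreases, a contradiction. ∎

**Lemma 6.** *(a) Let $tu$ be a link of order at most $p$ whose $u$-side induces a disconnected subgraph. Then every other link at $u$ has order less than $|tu|$.*

*(b) If $q=\infty$, every part of every essential node induces a connected subgraph.*

*Proof.* Let $tu$ be as in (a). Write its $u$-side as a disjoint union $C=C'\cup C''$ of nonempty sets with no edges between them. Since $|C|\ge2$, the node $u$ is essential.

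Replace the component of $T-tu$ containing $u$ by two copies, one labelled by $C'$ and the other by $C''$. Join $t$ and the two copies of $u$ to a new node $u^*$. For every $Y\subseteq C$, the set $\delta(Y)$ is the disjoint union of $\delta(Y\cap C')$ and $\delta(Y\cap C'')$. So the new layout is admissible.

No edge touches both $C'$ and $C''$. Hence for each copied essential node $x$, with copies $x',x''$, the set $E_x$ is the disjoint union of $E_{x'}$ and $E_{x''}$. Either both copies have smaller weight, or one has the same weight and the other is inessential. For $x=u$ both have smaller weight, because $\delta(C')$ and $\delta(C'')$ are nonempty.

We have $E_{u^*}=\delta(C)\subseteq E_u$, so minimality of $T$ forces $E_u=\delta(C)$. The adhesion sets of the other links at $u$ therefore partition $\delta(C)$. There are at least two of them and each is nonempty. This proves (a).

For (b), suppose $C$ is a disconnected part of an essential node $t$. By (L1), the corresponding link $tu$ has order at most $p$. Use the same construction, but omit $u^*$ and join both copies of $u$ directly to $t$. This is admissible as $q=\infty$, and $E_t$ is unchanged. So the potential decreases, a contradiction. ∎

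## 4. Bounding the nodes when loads are unconstrained

In this section $q=\infty$ and $w\ge3$. All points are free, so $T$ has no violation. We show that minimality still bounds the size of its nodes.

Let $t$ be an essential node with $|E_t|>2w$. Call $D\subseteq V$ *small* if $e_t(D)\le d(D)\le w$. If $d(D)\le w$, then $D$ or $\bar D$ is small, since $(t,t,D)$ is not a violation. It follows that
$$\text{if } d(D)\le w \text{ and at most } w \text{ edges of } E_t \text{ have both ends in } D, \text{ then } D \text{ is small.}\tag{5}$$
Indeed, otherwise $\bar D$ is small and $|E_t|\le 2w$.

Call $D$ *eligible* if it is small, or is contained in a part $C$ of $t$ with $d(D)\le d(C)$. The set $V$ is not eligible.

**Lemma 7.** *Every family $\mathcal D$ of eligible sets covering $V$ satisfies $\sum_{D\in\mathcal D}d(D)\ge2|E_t|$.*

*Proof.* Choose a counterexample with no empty member and with $\sum_{D\in\mathcal D} f(D)$ minimum. No member can be replaced by an eligible set of smaller $f$-value while keeping a cover.

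First, the members are disjoint. Suppose distinct members $D,D'$ meet. By (1) we may assume $f(D\setminus D')\le f(D)$, and by (2) the inequality is strict. The set $D\setminus D'$ is eligible, using (5) if $D$ is small. It can replace $D$, a contradiction.

Next, let $D\in\mathcal D$, and let $Y$ be the side of a link away from $t$. We claim that
$$Y\subseteq D\quad\text{or}\quad f(Y\cap D)<f(Y).\tag{6}$$
Suppose $f(Y\cap D)\ge f(Y)$. Then $Y$ meets $D$, and $f(Y\cup D)\le f(D)$ by (1).

Every edge of $E_t$ with both ends in $Y\cup D$ touches $D$, because $Y$ lies in a part of $t$. So if $D$ is small, then $Y\cup D$ is small by (5). If $D$ lies in a part of $t$, then $Y$ lies in the same part. In either case $Y\cup D$ is eligible. Minimality and (2) give $Y\cup D=D$, proving (6).

Now take disjoint copies $T[D]$ for $D\in\mathcal D$, and write $u_D$ for the copy of $u$. Join all nodes $t_D$ to a new node $t^*$. The link $t^*t_D$ has side $D$, so it satisfies (L1) by eligibility. The other links have sides $Y\cap D$ as above, and satisfy (L1) by (6). The layout is admissible.

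The node $t^*$ has smaller weight than $t$, since $2|E_{t^*}|=\sum_D d(D)<2|E_t|$. If $D$ is small, then
$$|E_{t_D}|\le e_t(D)+d(D)\le2w<|E_t|.$$
If $D$ lies in a part of $t$, then $t_D$ is inessential.

Finally, let $u\ne t$ be essential, and let $Y$ be the $u$-side of the first link of $uTt$. If $Y\subseteq D$ for some $D\in\mathcal D$, then $u_D$ has the same parts as $u$, and all other copies of $u$ are inessential. Otherwise every copy has smaller weight than $u$, by (6) and (3). The potential decreases, a contradiction. ∎

**Lemma 8.** *Every essential node $t$ satisfies*
$$\sum_{C\text{ part of }t,\ d(C)\ge3}\min\{d(C),w\}\ \le\ w\max\{w,4\}.$$

*Proof.* The values $d(C)$ over all parts sum to $2|E_t|$. So we may assume $|E_t|>2w$ and use the notions above.

Take a tree-cut decomposition of $G$ of width at most $w$, and orient each link away from a small side. Some node has all its links oriented towards it; let $X$ be its bag. Then $V\setminus X$ has a partition $\mathcal Q$ into small sets, at most $w-|X|$ of which satisfy $d(D)\ge3$. Choose such a partition with as few members as possible.

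Let $S\in\mathcal Q$ have $d(S)\le2$. We claim that every edge leaving $S$ ends in $X$. Otherwise $S$ has an edge to another member $D$, and $d(S\cup D)\le d(D)\le w$. By the choice of $\mathcal Q$, the set $S\cup D$ is not small, so its complement is small. The cover $\{S,D,\overline{S\cup D}\}$ then has total $d$-value at most $2w+2<2|E_t|$. This contradicts Lemma 7 and proves the claim.

Let $\mathcal B$ be the set of parts $C$ of $t$ with $d(C)\ge3$ and $C\cap X=\emptyset$. Suppose that some $C\in\mathcal B$ meets some $S\in\mathcal Q$ with $d(S)\le2$. By Lemma 6(b) and the claim, $C\subseteq S$. But then $d(C)\le e_t(S)\le2$, a contradiction.

Hence $V$ is covered by the parts of $t$ outside $\mathcal B$ together with the sets $D\in\mathcal Q$ that have $d(D)\ge3$. Lemma 7 applied to this cover gives
$$\sum_{C\in\mathcal B}d(C)\le\sum_{D\in\mathcal Q,\ d(D)\ge3}d(D)\le(w-|X|)\,w.$$
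At most $|X|$ parts meet $X$, and each contributes at most $w$ to the sum in the statement. That sum is therefore at most $w^2$. ∎

## 5. Proofs of Theorems 1 and 2

For a node $t$ of a tree-cut decomposition, put
$$\mu(t)=w|X_t|+\sum_{a\text{ bold link at }t}\min\{|a|,w\}.$$

**Proposition 9.** *Let $1\le w\le p$ and $q\in\{p,\infty\}$. Let $G$ be a connected graph with at least three vertices whose finite subgraphs have tree-cut width at most $w$. Then $G$ has a tree-cut decomposition with the following properties.*

*(i) All orders are at most $p$ and all loads are at most $q$.*

*(ii) The link sites and bag sites form a $(p+1)$-lean family. If $G$ is finite, the torso sites of all nodes of load less than $q$ may be added. If $q=\infty$ or $p\le2$, all torso sites may be added, whether or not $G$ is finite.*

*(iii) Let $u\in X_s$ and $v\in X_t$ be distinct, and let $k\le p+1$. If all links of $sTt$ have order at least $k$, there are $k$ edge-disjoint $u$–$v$ paths.*

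*(iv) If $q=\infty$ and $w\ge3$, then $\mu(t)\le w\max\{w,4\}$ for all $t$.*

### Proof for finite graphs

Start with the minimal layout $T$. A leaf $v$ of degree at most $p$ in $G$ receives the bag $\{v\}$. Every other leaf $v$ is deleted, and $v$ is put in the bag of its neighbour.

The remaining links keep their sides, and essential nodes keep their sets $E_t$. The load of an essential node is its former number of counted links. A remaining leaf of $T$ has load at most $2$, and load $1$ if $p\le2$. This proves (i). Property (iv) follows from Lemma 8, since a remaining leaf has $\mu\le2w$.

Suppose (ii) fails for sites $(x,F),(y,F')$ and sets $A,B$ of size $k\le p+1$. Take $Z$ from Lemma 4. Choose a free point $s$ of the layout with $e_s(Z)>d(Z)$ as follows.

- For a link site, take the midpoint of $x$.
- For a bag or torso site at a leaf $x\in V$, take the midpoint of the link at $x$. This link has adhesion set $F$, so its order is at least $k$.
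- For a permitted torso site at an essential node, take $s=x$.
- For a bag site at an essential node, some edge of $A$ has both ends in $Z$, so some $v\in X_x$ lies in $Z$. Take the midpoint of the deleted link at $v$. Its adhesion set has more than $p$ edges, all touching $Z$.

Choose $t$ in the same way for $(y,F')$ and $\bar Z$. The path $sTt$ uses only links of $xTy$ and the links just mentioned, or halves of them. All have order greater than $d(Z)$. This contradicts Lemma 5.

If (iii) fails, Menger's theorem gives a set $Z$ with $u\in Z$, $v\notin Z$ and $d(Z)<k$. Together with the midpoints of the links at $u$ and $v$, it forms a violation. This again contradicts Lemma 5.

We record one more property, which follows from reducedness and Lemma 6(a).

**(∗)** *Distinct links define distinct bipartitions of $V$ into nonempty sets. If the $u$-side of a link $tu$ induces a disconnected subgraph, every other link at $u$ has smaller order than $tu$.*

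### Proof for infinite graphs

Let $\mathcal H$ be the set of finite connected subgraphs of $G$ with at least three vertices. It is directed by inclusion. Choose an ultrafilter on $\mathcal H$ containing $\{H:H\supseteq H_0\}$ for every $H_0\in\mathcal H$. "Almost all" refers to this ultrafilter.

For each $H$, take the decomposition constructed above, with tree $T_H$. Let $\tau_H(v)$ be the node whose bag contains $v$.

Let $T^*$ be the ultraproduct of the trees $T_H$. Its nodes are families $(t_H)$, identified when they agree for almost all $H$. Two nodes are adjacent when they are adjacent for almost all $H$. A finite path or cycle of $T^*$ is represented by a path or cycle of the same length in almost all $T_H$. In particular, $T^*$ is a forest. Each vertex $v$ of $G$ defines a node $\tau(v)=(\tau_H(v))$.

**Claim.** *All nodes $\tau(v)$ lie in one component of $T^*$.*

Suppose $\tau(x)$ and $\tau(y)$ lie in different components. Then for every $i$, the path from $\tau_H(x)$ to $\tau_H(y)$ has at least $i$ links for almost all $H$. Let $C_i^H$ be the side of its $i$-th link that contains $x$. Put
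$$C_i=\{v: v\in C_i^H\text{ for almost all }H\},\qquad Z=\bigcup_i C_i.$$
The sets $C_i$ increase, $x\in Z$, and $y\notin Z$.

Any finite subset of $\delta_G(C_i)$ lies in $\delta_H(C_i^H)$ for almost all $H$, so $|\delta_G(C_i)|\le p$. Each edge of $S=\delta_G(Z)$ lies in $\delta_G(C_i)$ for all large $i$. Hence $|S|\le p$, and $S\subseteq\delta_G(C_i)$ for all large $i$.

We can therefore fix an interval $J$ of $2p+2$ indices and a single $H$ such that $C_i^H$ is defined and $S\subseteq\delta_H(C_i^H)$ for every $i\in J$. For $i\in J$, neither side of the $i$-th link contains an edge of $S$. So a side that meets both $Z$ and its complement induces a disconnected subgraph of $H$.

Put $Z'=Z\cap V(H)$. The sets $C_i^H$ increase strictly with $i$, and (∗) gives the following.

- The indices with $Z'\not\subseteq C_i^H$ form an initial segment of $J$. Here the side containing $y$ is disconnected, so the orders strictly decrease along this segment.
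- At most one index has $Z'=C_i^H$.
- The indices with $Z'\subsetneq C_i^H$ form a final segment of $J$. Here the side containing $x$ is disconnected, so the orders strictly increase along this segment.

All orders lie in $\{1,\dots,p\}$. Thus $|J|\le2p+1$, a contradiction. This proves the claim.

Let $T$ be this component and put $X_t=\tau^{-1}(t)$. This is a tree-cut decomposition of $G$. Traces are finite paths. Hence each of the statements $v\in X_t$, $e\in\operatorname{adh}(a)$, $e\in I_t$ and $e\in E_t$ implies the corresponding statement for almost all $H$.

A failure of a bound in (i) or (iv) is witnessed by finitely many such statements, so it would occur in some $H$. Likewise, the hypotheses under which (ii) or (iii) demands $k$ paths are witnessed by finitely many such statements. They hold in some $H$, and the required paths exist in $H\subseteq G$. This proves Proposition 9. ∎

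### Deduction of the theorems

We may assume $G$ is connected, since decompositions of its components can be joined by links of order zero.

Suppose $G$ has at most two vertices, and let $p$ be the required bound on orders. If $G$ has two vertices and at most $p$ edges, use two adjacent singleton bags. Otherwise use a single bag; if it has two vertices, the hypothesis forces $w\ge2$. All edges are parallel, so every assertion holds. From now on $G$ has at least three vertices.

**Proof of Theorem 1.** Apply Proposition 9 with $p=q=w$. In (b), the lower bounds follow from (iii). The upper bound holds because each adhesion set on $sTt$ separates $u$ from $v$. ∎

**Proof of Theorem 2.** For (b), apply Proposition 9 with $q=\infty$. The decomposition is fully $(p+1)$-lean, and $\mu(t)\le w^2$ for all $t$. In particular $|X_t|\le w$.

Modify each original node $t$ as follows. While two bold links at $t$ have orders summing to at most $p$, move them to a new node with an empty bag, and join that node to $t$. The new link has order at most $p$, and the new node has load at most $3$. The number of bold links at $t$ drops, and $\mu(t)$ does not increase.

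Each original node is thus replaced by a finite tree. Old links keep their adhesion sets, so this can be done at all nodes independently. The torso edge set of each node replacing $t$ is contained in the old $E_t$. A path between two nodes of the new tree contains all links of the corresponding old path. Full $(p+1)$-leanness is therefore preserved.

Suppose $t$ now has load $\ell\ge2$. List the terms of $\mu(t)$ as $m_1\le\dots\le m_\ell$, with one term $w$ for each vertex of $X_t$.

- If $m_2=w$, then $(\ell-1)w<\mu(t)\le w^2$, so $\ell\le w$.
- If $m_2<w$, then $m_1,m_2$ are orders of bold links, so $m_1+m_2\ge p+1$. Hence $\ell(p+1)/2\le\mu(t)\le w^2$.

This proves (b).

For (a) with $w\ge4$, take $p=\lfloor\sqrt2\,w\rfloor$ in (b). Then $2w^2/(p+1)<\sqrt2\,w$, so all loads are at most $p$. For $w=3$, use Proposition 9 with $p=4$ and $q=\infty$; each load equals $\mu(t)/3\le4$. For $w\le2$, use it with $p=q=w$. ∎

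## 6. Proof of Theorem 3

Put $\alpha=\rho/2$, so that $\frac12<\alpha<1$. For a large integer $r$, let
$$a=\lceil\alpha r\rceil,\qquad b=\Big\lceil\frac{1-\alpha}{2\alpha}\,r\Big\rceil,\qquad c=\big\lceil(\alpha-\tfrac12)r\big\rceil .$$
Set
$$\kappa=c(r-2)+ab=\tfrac12\alpha r^2+O(r),\qquad P=\min\{4\kappa,\,2(r-2)a\}=2\alpha r^2+O(r).$$

**The graph.** Arrange $r^2$ vertices, called *hubs*, in an $r\times r$ array. A *line* is a row or a column. Join any two hubs on a common line by $c$ parallel edges.

For each line $L$, add $b$ *rings*. A ring is a cycle on $r$ new vertices in which every edge has multiplicity $a+1$. Its vertices are matched with the hubs of $L$, and each is joined to its hub by $a$ parallel edges, called *spokes*.

Call this graph $G$, and let $w=\operatorname{tcw}(G)$. Every ring $R$ has $d(R)=ra$, and every hub has degree at least $2\kappa$.

**Step 1: $w\le r^2+O(r)$.** Use a star with an empty central bag and one leaf for each hub. The bag of a leaf consists of the hub and its $2b$ neighbours in rings. The centre has load $r^2$, and each leaf has load $2b+2$. Each link has order
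$$2(r-1)c+4b(a+1)=r^2+O(r).$$

**Step 2: small cuts.** For $Z\subseteq V(G)$ and a line $L$, put $j_L=\min\{|L\cap Z|,|L\setminus Z|,2\}$.

At least $j_Lc(r-2)$ edges between hubs of $L$ lie in $\delta(Z)$. Each ring of $L$ contributes at least $j_La$ further edges. Indeed, if it meets both sides, it contributes at least $2(a+1)$ ring edges. Otherwise it contributes at least $j_La$ spokes. So
$$d(Z)\ge\kappa\sum_Lj_L.$$
In particular, any cut separating two hubs has at least $\kappa\ge3$ edges.

We claim that $\sum_Lj_L\ge4$ if both $Z$ and $\bar Z$ contain at least two hubs. Otherwise at most three lines meet both sides. Some row and some column then lie on one side. So all lines that do not meet both sides lie on the same side, say $\bar Z$.

Take two hubs in $Z$. Every line through either of them meets both sides. They therefore share a line $L$, and the three lines through them are the only lines meeting both sides. The other $r-2$ hubs of $L$ lie in $\bar Z$, so $j_L=2$ and the sum is $4$. This contradiction proves the claim.

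Consequently, a cut with fewer than $4\kappa$ edges has a side containing at most one hub.

**Step 3: a central node.** Consider any decomposition whose links all have order less than $P$. Orient each link away from its side with at most one hub. Let $t$ be a node with all its links oriented towards it.

The *branches* of $t$ are the unions of the bags in the components of $T-t$. Its *parts* are the nonempty branches and the singletons of $X_t$. The set $E_t$ consists of the edges joining different parts, and each part contains at most one hub.

Every branch containing a hub has a bold link, so $t$ has load at least $r^2$. Since $P>r^2$ for large $r$, every decomposition of $G$ has width at least $r^2$. Thus
$$r^2\le w\le r^2+O(r).$$

**Step 4: full leanness keeps the rings intact.** Suppose the decomposition in Step 3 is fully $w$-lean.

A ring contained in one part has at least $(r-1)a$ spokes in $E_t$. Suppose some ring $R$ is not contained in one part. Then $j\ge2$ of its consecutive pairs lie in different parts. They divide $R$ into $j$ arcs, each contained in one part. On each arc, at most one vertex shares a part with its hub. So the number of edges of $E_t$ touching $R$ is at least
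$$j(a+1)+(r-j)a>ra.$$

Any two other rings, with their spokes, supply at least $2(r-1)a>ra$ edges of $E_t$ touching $\bar R$. Choose $A,B\subseteq E_t$ of size $ra+1$, with all edges of $A$ touching $R$ and all edges of $B$ touching $\bar R$. Every path linking them uses one of the $ra$ edges of $\delta(R)$. Since $ra+1\le r^2\le w$, this contradicts leanness of the torso site at $t$. Hence every ring lies in one branch.

**Step 5: counting.** A branch containing two rings has at least $2(r-1)a\ge P$ edges leaving it. A branch consisting of one ring and one hub has at least $ra+2\kappa-2a\ge P$ edges leaving it. Both are impossible.

So every hub and every ring forms a part by itself, and each contributes one to the load of $t$. That load is at least
$$r^2+2rb\ge r^2/\alpha.$$

Every fully $w$-lean decomposition therefore has a link of order at least $P\ge\rho w-O(\sqrt w)$, or a node of load at least $r^2/\alpha\ge2w/\rho-O(\sqrt w)$. ∎
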